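\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ssection}[1]{\bigskip\begin{center}{\sc #1}\end{center}\medskip}
\newcommand{\OO}{\mathbb{O}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ml}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Frobenius descent, zigzags, and $GL_2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miemietz and Turner proved that every block of rational representations of
$GL_2$ in characteristic $p$ is obtained by iterating one operator $\OO$ on
algebras with a bimodule. We give a short proof, valid for all primes at once.
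We show that $\OO$ is the effect of taking invariants under the Frobenius kernel,
by computing a single algebra of dimension $16p-14$.
The description of blocks of the Schur algebras $S(2,r)$, and their tight
gradings, follow.
\end{abstract}

\ssection{Introduction.}

In positive characteristic a reductive group is isomorphic to its own quotient by
the Frobenius kernel, so its representations ought to repeat themselves at every
scale. Steinberg's tensor product theorem says that the simple modules do.
It is harder to say the same of a whole block, since one must then keep track of
all the maps between modules, and of how they compose.

For $GL_2$ this was achieved by Miemietz and Turner. Let $F$ be an algebraically
closed field of characteristic $p>0$. From a truncated zigzag algebra $c$ and a
bimodule $x$ they construct an operator $\OO$. Its $n$th iterate takes the pair
$(F,F)$ to an algebra $E_n$ with a bimodule. The main theorem of \cite{MT}
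identifies each block of rational $GL_2(F)$-modules with the module category of
$\varprojlim E_n$.
Their proof passes through the finite groups $SL_2(p^m)$. It rests on Koshita's
presentations \cite{Ko}, a surjection onto Schur algebras due to De Visscher
\cite{De}, work of Erdmann and Henke \cite{EH}, and their own earlier description
of an associated graded ring \cite{MT1}. These are joined by a long induction on
filtrations of projective modules, with separate relations for $p=2$.

Our proof uses none of these results. Let $\Lambda$ be the exterior algebra of
the natural module $V$ of $G=SL_2(F)$. Every block turns out to be the category of
$G$-equivariant $\Lambda$-modules. We rewrite this category by tensoring with a
projective generator $Q$ for the Frobenius kernel $G_1$, and taking
$G_1$-invariants. This replaces $\Lambda$ by $(\Lambda\otimes\End_F Q)^{G_1}$, and
we show that the new algebra is again an exterior algebra, now with coefficients
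in $(c,x)$. That is the only computation, and $n$ does not appear in it.
Each further rewriting applies $\OO$ to the coefficients. After finitely many
steps $G$ acts trivially on any given module, and what remains is a module for
$E_n$. We quote only textbook facts about $SL_2$, chiefly Steinberg's theorem and
the structure of the tilting modules of highest weight below $2p$.

Several ingredients have appeared before. The closest work is that of Boixeda
Alvarez \cite{BA}. He uses the same module $Q$, and the same decomposition of
$V\otimes Q$, to present the algebras of the higher Frobenius kernels of $SL_2$ up
to scalars and automorphisms which are left undetermined.
Viewing $G$-modules as equivariant objects over a Frobenius kernel is a standard
idea; see Arkhipov and Gaitsgory \cite{AG} for quantum groups.
In characteristic two, Benson and Etingof build a tower of tensor categories by a
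similar recursion on modules over exterior algebras \cite{BE}.
Iterating an operator by means of a bigraded algebra is a device of Miemietz and
Turner \cite{MT2}. Tubbenhauer and Wedrich present the Ringel dual category of
tilting modules, by a calculus of $p$-Jones--Wenzl projectors \cite{TW}.
Our contribution is Theorem \ref{key}, and the observation that it is enough.

The first section recalls the operator, and the second contains the computation.
In the third we iterate, and in the fourth we deduce the theorem on blocks.
The fifth, which is not needed for the proof, recovers two other descriptions of
$E_n$. We do not revisit the differential graded results of \cite{MT}.

\ssection{1. The operator.}

Modules are finite dimensional unless we say otherwise. Gradings are by
non-negative integers, and $Y^{(j)}$ is the part of $Y$ in degree $j$.
If $T$ is a bimodule over an algebra $A$, then $T^j$ is its $j$th tensor power over
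$A$, with $T^0=A$. For a graded space $Y$ put
$$Y(A,T)=\bigoplus_j Y^{(j)}\otimes_F T^j .$$
If $Y$ is a graded algebra then $Y(A,T)$ is an algebra: we multiply in $Y$ and
concatenate tensors. Graded bimodules give bimodules in the same way.

The zigzag algebra $Z$ has a basis consisting of orthogonal idempotents $e_i$,
arrows $\xi_i\in e_{i+1}Ze_i$ and $\eta_i\in e_iZe_{i+1}$ of degree one, and loops
$\ell_i$ of degree two, for $i\in\mathbb Z$. We have
$\eta_i\xi_i=\ell_i=\xi_{i-1}\eta_{i-1}$, and all other products of arrows and
loops vanish. Write
$$\bar a=p-2-a,$$
and let $\sigma$ be the automorphism of $Z$ induced by this reflection. With
$e=e_0+\dots+e_{p-1}$, put
$$c=eZe/F\ell_{p-1},\qquad x=eZ\sigma(e).$$
The algebra $c$ acts on the left of $x$ by multiplication, and on the right
through $\sigma$. These are the algebra $c_p$ and the tilting bimodule $x_p$ of
\cite{MT}, in the conventions of \cite{MT1}, with vertices numbered from $0$.
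We define
$$\OO(A,T)=(c(A,T),x(A,T)),\qquad (E_n,T_n)=\OO^n(F,F).$$
Projection onto $e_0\otimes A$ is a surjective homomorphism $c(A,T)\to A$.
The resulting maps $E_{n+1}\to E_n$ define the algebra $E=\varprojlim E_n$.

We record the structure of $x$. The space $e_bx^{(j)}e_a$ is a line if
$j\in\{0,2\}$ and $b=\bar a$, or if $j=1$ and $|b-\bar a|=1$; otherwise it is zero.
For $0\le a\le p-2$, write $v_a$ for $e_a$ regarded as an element of $x$, so that
$v_a\in e_axe_{\bar a}$. Let $\xi=\sum\xi_a$ and $\eta=\sum\eta_a$ in $c$. Then
\begin{equation}\label{rel}
\xi v_a=v_{a+1}\eta,\quad \eta v_{a+1}=v_a\xi\quad(a\le p-3),\qquad
\ell_av_a=v_a\ell_{\bar a}\quad(a\le p-2).
\end{equation}
As a left and as a right module, respectively,
\begin{equation}\label{sides}
x=\bigoplus_{a\le p-2}cv_a\ \oplus\ Fv_0\eta,\qquad
x=\bigoplus_{a\le p-2}v_ac\ \oplus\ F\xi v_{p-2}.
\end{equation}
Here $cv_a\cong ce_a$ and $v_ac\cong e_{\bar a}c$, and in each case the last
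summand is the simple module at the vertex $0$.

\begin{lem}\label{dim}
$\dim x^2=\dim c=4p-3$.
\end{lem}
\begin{proof}
Counting bases gives $\dim c=4p-3$, $\dim x=4p-4$ and $\dim xe_{p-1}=1$.
Let $S$ be the simple left module at $0$. The first decomposition in
(\ref{sides}) gives $x^2\cong\bigoplus_{a\le p-2}xe_a\oplus(x\otimes_cS)$, and the
second gives $\dim x\otimes_cS=2$. The total is $(4p-5)+2$.
\end{proof}

If $R$ is a graded algebra, we always grade $R(c,x)=\bigoplus_kR^{(k)}\otimes x^k$
by path length in $x^k$, ignoring $k$.

\begin{lem}\label{assoc}
We have $R(c,x)(A,T)\cong R(\OO(A,T))$ as algebras, naturally in $R$.
\end{lem}
\begin{proof}
The functor $Y\mapsto Y(A,T)$ is exact, and takes $\otimes_F$ to $\otimes_A$.
For graded $c$-bimodules $y,y'$, apply it to the exact sequence
$y\otimes c\otimes y'\to y\otimes y'\to y\otimes_cy'\to0$. We obtain
$(y\otimes_cy')(A,T)\cong y(A,T)\otimes_{c(A,T)}y'(A,T)$.
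Hence $x^k(A,T)\cong x(A,T)^k$, compatibly with concatenation.
Now tensor with $R^{(k)}$ and sum over $k$.
\end{proof}

\ssection{2. One algebra.}

Let $G=SL_2(F)$, with natural module $V$ and Frobenius kernel $G_1$.
Let $L(\lambda)$ be the simple module of highest weight $\lambda$, and let $M^{[1]}$
denote a Frobenius twist. We identify $G/G_1$ with $G$, so spaces of
$G_1$-invariants are always untwisted. We use the following standard facts
(\cite[II.3, II.E]{Ja}, \cite[\S2]{Do}, \cite[\S1]{DH}), in which $0\le a\le p-1$.

\begin{itemize}
\item[(a)] The $L(a)$ are the simple $G_1$-modules, $\dim L(a)=a+1$, and
$L(a+p\mu)\cong L(a)\otimes L(\mu)^{[1]}$. If $a\le p-2$, then $V\otimes L(a)$ is
semisimple.
\item[(b)] The indecomposable tilting module $Q_a$ of highest weight $2p-2-a$ is
self-dual. Over $G_1$ it is the projective cover and the injective hull of $L(a)$.
We have $Q_{p-1}=L(p-1)$. For $a\le p-2$ the module $Q_a$ is uniserial, with factors
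$L(a)$, $L(\bar a)\otimes V^{[1]}$, $L(a)$.
\item[(c)] We have $V\otimes Q_{p-1}\cong Q_{p-2}$. For $a\le p-2$ we have
$V\otimes Q_a\cong Q_{a-1}\oplus Q_{a+1}$, where $Q_{-1}$ means
$L(p-1)\otimes V^{[1]}$, and the summand $Q_{a+1}$ is taken twice if $a=p-2$.
\end{itemize}
In (c) both sides are tilting, so it is enough to compare characters. For
$-1\le a\le p-2$, the character of $Q_a$ is $t^{p-1-a}+t^{-(p-1-a)}$ times that of
$L(p-1)$.

Let $\Lambda$ be the exterior algebra of $V$, and let $\omega$ span $\Lambda^{(2)}$.
Put
$$Q=Q_0\oplus\dots\oplus Q_{p-1},\qquad H=(\Lambda\otimes\End_FQ)^{G_1}.$$
The algebra $H$ is graded by the degree in $\Lambda$, and $G$ acts on it.
The group $G$ also acts on $\Lambda(c,x)$, through $\Lambda$.

\begin{thm}\label{key}
There is a $G$-equivariant isomorphism of graded algebras $\Lambda(c,x)\cong H$.
It takes $e_a$ to the projection onto $Q_a$.
\end{thm}

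\begin{proof}
Call this projection $e_a$ too, so that
$$e_bH^{(j)}e_a=\Hom_{G_1}(Q_a,\Lambda^{(j)}\otimes Q_b).$$
The element $\omega$ is central and invariant, and multiplies $H^{(0)}$ bijectively
onto $H^{(2)}$. Let $\eps_a$ be the composite $Q_a\to L(a)\to Q_a$. Thus
$\eps_{p-1}=e_{p-1}$, whilst for $a\le p-2$ we have $\eps_a^2=0$, and $e_a,\eps_a$
is a basis of $\End_G(Q_a)$. Put
$$K=H^G,\qquad X=\Hom_G(V,H).$$
We shall find $c$ inside $K$, and identify $X$ with $x$.

\begin{itemize}
\item \emph{We have $H=K\oplus(V\otimes X)$, and
$\dim e_bX^{(j)}e_a=\dim e_bx^{(j)}e_a$. The space $K^{(0)}$ is spanned by the
$e_a$ and $\eps_a$. The space $e_bK^{(1)}e_a$ has dimension two if $|a-b|=1$, and
is zero otherwise. In particular $\dim K=2\dim c$.}

The functor $\Hom_{G_1}(Q_a,-)$ is exact. It takes $L(a+p\mu)$ to $L(\mu)$, and
kills all other simple modules. So we need only list composition factors.
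Those of $Q_b$ are given by (b). By (c), the module $V\otimes Q_b$ contains $L(a)$
twice if $|a-b|=1$, contains $L(a)\otimes V^{[1]}$ once if $|b-\bar a|=1$, and has
no other factors. Thus $H$ has only the factors $F$ and $V$, with the stated
multiplicities. These modules have no self-extensions, and their weights have
opposite parities. Hence $H$ is semisimple as a $G$-module, and $K$ and
$V\otimes X$ are the even and odd parts of an algebra grading by parity of weights.

\item \emph{If $0\ne f\in e_bH^{(j)}e_a$, then $fg=\omega\eps_b$ for some
$g\in e_aH^{(2-j)}e_b$. If $f$ is even or odd, we may take $g$ of the same parity.}

Multiplication $\Lambda^{(j)}\times\Lambda^{(2-j)}\to F\omega$ is a perfect pairing.
So giving $f$ is the same as giving a $G_1$-map
$\tilde f:\Lambda^{(2-j)}\otimes Q_a\to\omega\otimes Q_b$, and $fg=\tilde f\circ g$.
The image of $\tilde f$ contains the simple socle, which is the image of
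$\omega\eps_b$. Since $Q_b$ is projective, $\omega\eps_b$ lifts through $\tilde f$.
Finally $\omega\eps_b$ is even, so we may discard the part of $g$ of the wrong parity.

\item \emph{There is a graded homomorphism $c\to K$ fixing the $e_a$, under which
$$\ell_a=\omega(\alpha_ae_a+\beta_a\eps_a),\qquad \alpha_a=\alpha_{\bar a}\neq0
\qquad(a\le p-2)$$
for some scalars $\alpha_a,\beta_a$, and
$\xi_{p-2}\,\eps_{p-2}\,\eta_{p-2}\ne0$.}

We choose $\xi_a\in e_{a+1}K^{(1)}e_a$ and $\eta_a\in e_aK^{(1)}e_{a+1}$ by
descending induction, and put $\ell_a=\eta_a\xi_a$.

First let $a=p-2$. As $Q_a\cong V\otimes Q_{a+1}$, we can arrange that
$\eta_a\xi_a=\omega e_a$. Then $\xi_a\eps_a\neq0$, and $\eta_a,\eps_a\eta_a$ is a
basis of $e_aK^{(1)}e_{a+1}$. The previous step, with $f=\xi_a\eps_a$, shows that
$\xi_a\eps_a\eta_a\ne0$. This element spans the line $e_{p-1}K^{(2)}e_{p-1}$.
So on adding a multiple of $\eps_a\eta_a$ to $\eta_a$ we achieve $\xi_a\eta_a=0$.
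This does not change $\xi_a\eps_a\eta_a$, and it leaves $\alpha_{p-2}=1$.

Now let $a\le p-3$. As $Q_{a+1}$ is a summand of $V\otimes Q_a$, we can arrange that
$\xi_a\eta_a=\ell_{a+1}$. Since $V\otimes L(a)$ and $V\otimes L(a+1)$ are semisimple,
$\xi_a$ and $\eta_a$ induce maps on heads,
$$u\otimes\xi'+u'\otimes\xi'':L(a)\to V\otimes L(a+1),$$
$$u\otimes\eta'+u'\otimes\eta'':L(a+1)\to V\otimes L(a),$$
where $u,u'$ is a basis of $V$ with $uu'=\omega$. Then $\eta'\xi''-\eta''\xi'$ is the
scalar $\alpha_a$ on $L(a)$, and $\xi'\eta''-\xi''\eta'$ is the scalar $\alpha_{a+1}$
on $L(a+1)$. Taking traces,
$$(a+1)\alpha_a=-(a+2)\alpha_{a+1}.$$
Hence $\alpha_a=(-1)^a/(a+1)$ in $F$, which is unchanged by $a\mapsto\bar a$.

The remaining relations of $c$ hold because $e_bKe_a=0$ for $|a-b|=2$, and $K$
vanishes above degree two.

\item \emph{The graded $c$-bimodules $X$ and $x$ are isomorphic.}

For $a\le p-2$, let $v_a$ span the line $e_aX^{(0)}e_{\bar a}$. The nilpotent
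elements $\eps_a$ and $\eps_{\bar a}$ kill this line. Since
$\alpha_a=\alpha_{\bar a}$, we get
$$\ell_av_a=\alpha_a\omega v_a=v_a\ell_{\bar a}\ne0.$$
Therefore no arrow composable with $v_a$ kills it, on either side. For $a\le p-3$,
the nonzero elements $\xi v_a$ and $v_{a+1}\eta$ lie in the same line
$e_{a+1}X^{(1)}e_{\bar a}$. We rescale $v_1,v_2,\dots$ in turn to make them equal.
Similarly $\eta v_{a+1}=\kappa v_a\xi$ for a scalar $\kappa$. Multiplying on the
right by $\eta$ gives $\ell_av_a=\kappa v_a\ell_{\bar a}$, so $\kappa=1$.
Thus the relations (\ref{rel}) hold in $X$.

Since $X^{(2)}e_{p-1}=0=e_{p-1}X^{(2)}$, arrows kill $v_0\eta$ on the left and
$\xi v_{p-2}$ on the right. So the two decompositions (\ref{sides}) define a left
linear and a right linear map $x\to X$, taking each generator to its namesake.
By (\ref{rel}) the two maps coincide. This bimodule map is nonzero on every line
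$e_bx^{(j)}e_a$, so it is bijective.

\item \emph{The maps $c\to H$ and $V\otimes x\cong V\otimes X\subset H$ extend to an
isomorphism $\Lambda(c,x)\to H$.}

The algebra $\Lambda(c,x)$ is the tensor algebra of $V\otimes x$ over $c$, modulo
the products $(u\otimes y)(u\otimes y')$. For $y,y'\in X$, the equivariant bilinear
map $(u,u')\mapsto y(u)y'(u')$ takes values in the even part $K$. It is therefore
invariant, and invariant bilinear forms on $V$ are alternating. So we obtain a
homomorphism, which is graded and equivariant.

Its image contains $V\otimes X$. For $a\le p-2$, the second step with $f=v_a(u)$,
$u\ne0$, gives an element $g=\omega v_{\bar a}(u')$. Hence
$\eps_a=v_a(u)v_{\bar a}(u')$ is in the image too. Since $\eta_a\xi_a$ is $\omega$
times a unit of $\End_G(Q_a)$, the first step shows that the elements
$$e_a,\ \eps_a,\quad \xi_a,\ \xi_a\eps_a,\quad \eta_a,\ \eps_a\eta_a,\quad
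\ell_a,\ \ell_a\eps_a\qquad(a\le p-2),$$
together with $e_{p-1}$ and $\xi_{p-2}\eps_{p-2}\eta_{p-2}$, form a basis of $K$.
So the homomorphism is onto. By Lemma \ref{dim}, both algebras have dimension
$2\dim c+2\dim x$. \qedhere
\end{itemize}
\end{proof}

\ssection{3. Descent.}

Let $R$ be a finite dimensional algebra on which $G$ acts rationally. Write $R\ml_G$
for the category of rational $G$-modules $M$ with an equivariant action of $R$. Put
$$DR=(R\otimes\End_FQ)^{G_1},\qquad DM=(M\otimes Q)^{G_1}.$$

\begin{lem}\label{morita}
The functor $D:R\ml_G\to DR\ml_G$ is an equivalence. The composition multiplicities
over $G$ satisfy $[e_aDM:L(\mu)]=[M:L(a+p\mu)]$.
\end{lem}
\begin{proof}
On $G_1$-equivariant $R$-modules, $D=\Hom_{G_1}(Q^*,-)$ is exact and faithful by (b).
It is represented by $P=R\otimes Q^*$, whose endomorphism ring, acting on the right,
is $DR$. By Morita theory, the natural maps
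$$P\otimes_{DR}DM\to M,\qquad N\to D(P\otimes_{DR}N)$$
are isomorphisms. The group $G$ acts on $P$, compatibly with both algebras. If $M$ is
$G$-equivariant and $N$ is $G/G_1$-equivariant, these two maps are $G$-maps for the
diagonal actions. This proves the first claim. The second holds because
$e_aDM\cong\Hom_{G_1}(Q_a,M)$.
\end{proof}

Now let $(A,T)$ be any finite dimensional algebra with a bimodule, and let $G$ act on
$\Lambda(A,T)$ through $\Lambda$. If $G$ acts trivially on an equivariant module,
then $V\otimes T$ acts as zero, because $V$ has no zero weight. So $A\ml$ is exactly
the full subcategory of $\Lambda(A,T)\ml_G$ on which $G$ acts trivially.

\begin{thm}\label{descent}
The functor $D$ is an equivalence
$$\Lambda(A,T)\ml_G\ \longrightarrow\ \Lambda(\OO(A,T))\ml_G.$$
On $A\ml$ it is isomorphic to inflation along $c(A,T)\to A$.
\end{thm}
\begin{proof}
As $G$ acts trivially on the $T^j$, Theorem \ref{key} and Lemma \ref{assoc} give
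$$D(\Lambda(A,T))=H(A,T)\cong\Lambda(c,x)(A,T)\cong\Lambda(\OO(A,T)).$$
Now apply Lemma \ref{morita}. If $M\in A\ml$, then $DM=M\otimes Q^{G_1}$, and
$Q^{G_1}$ is a trivial line inside $Q_0$. For $j>0$ the space
$c^{(j)}\otimes T^j$ lies in $\Lambda^{(j)}\otimes\End_FQ\otimes T^j$, so it acts as
zero. In degree zero, $c^{(0)}\otimes A$ acts through $e_0\otimes A$.
\end{proof}

Put $\cB=\Lambda\ml_G$. Its simple objects are the $L(\mu)$, $\mu\ge0$, with $V$
acting as zero. Let $\cB_n$ consist of the objects all of whose composition factors
have $\mu<p^n$.

\begin{cor}\label{levels}
There are equivalences $\cB_n\simeq E_n\ml$, under which the inclusion
$\cB_n\subset\cB_{n+1}$ becomes inflation along $E_{n+1}\to E_n$.
\end{cor}
\begin{proof}
Since $\Lambda=\Lambda(F,F)$, Theorem \ref{descent} gives an equivalence
$D^n:\cB\to\Lambda(E_n,T_n)\ml_G$. By Lemma \ref{morita} it takes $L(\mu)$ to
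$L(\lfloor\mu/p^n\rfloor)$, as a $G$-module. So $M$ lies in $\cB_n$ precisely when
$D^nM$ has only trivial composition factors over $G$. This means that $G$ acts
trivially on $D^nM$, that is, $D^nM\in E_n\ml$. The compatibility is the last claim
of Theorem \ref{descent}.
\end{proof}

\ssection{4. Applications to blocks of $GL_2$.}

As a group scheme, $GL_2=(SL_2\times\mathbb G_m)/\mu_2$. So a rational $GL_2$-module
is a sum of homogeneous ones, and restriction identifies the modules of degree $r$
with the $G$-modules whose weights are congruent to $r$ modulo $2$. Every block of
$GL_2$ is thus equivalent to a block of $G$.

\begin{lem}\label{blocks}
Every block of $G$ is equivalent to $\cB$. If $\lambda_0<\lambda_1<\cdots$ are its
highest weights, then $L(\lambda_\mu)$ corresponds to $L(\mu)$. For each $\mu$, the
modules in the block with highest weights at most $\lambda_\mu$ form an
indecomposable category.
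\end{lem}
\begin{proof}
Apply Lemma \ref{morita} with $R=F$. By Theorem \ref{key} in degree zero,
$DF=H^{(0)}\cong\Lambda(c^{(0)},x^{(0)})$. An equivariant module for this algebra is
a family of $G$-modules $M_0,\dots,M_{p-1}$, with $G$-maps
$V\otimes M_a\to M_{\bar a}$ for $a\le p-2$, such that every $u\in V$ acts with
square zero. The action of $V$ exchanges even and odd weights. So the family is the
direct sum of $M_{p-1}$ and the $p-1$ objects
$M_a^{\mathrm{even}}\oplus M_{\bar a}^{\mathrm{odd}}$ of $\cB$, and these summands
are arbitrary. We obtain an equivalence
$$G\ml\ \simeq\ G\ml\times\cB^{\,p-1}.$$
In the first factor on the right, $L(\mu)$ corresponds to $L(p-1+p\mu)$.
We decompose that factor again, and continue. Since $\mu<p-1+p\mu$, each simple
module arrives after some number $k$ of repetitions in a direct factor $\cB$.
The object $L(\mu)$ of this factor is the $G$-module $L(\lambda_\mu)$, where
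$$\lambda_\mu+1=p^k(b+1+p\mu).$$
Here $b=a$ for even $\mu$ and $b=\bar a$ for odd $\mu$, with $a\le p-2$ fixed.
These weights increase with $\mu$. For $\mu>0$, fact (a) gives
$$\dim L(\lambda_\mu)\le p^k(b+1)(\mu+1)<\lambda_\mu+1.$$
So the Weyl module of highest weight $\lambda_\mu$, which is indecomposable of
dimension $\lambda_\mu+1$, links $\lambda_\mu$ to a smaller weight. This proves the
last claim, and shows that the factor is a block.
\end{proof}

Call an $E$-module \emph{continuous} if $E$ acts on it through some $E_n$.

\begin{thm}[Miemietz--Turner]\label{main}
For every prime $p$, each block of finite dimensional rational $GL_2(F)$-modules is
equivalent to the category of finite dimensional continuous modules over
$E=\varprojlim E_n$.
\end{thm}
\begin{proof}
By Lemma \ref{blocks} the block is equivalent to $\cB$, which is the union of the
$\cB_n$. The compatible equivalences of Corollary \ref{levels} identify this with the
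union of the categories $E_n\ml$.
\end{proof}

Passing to directed unions, we identify all the rational modules in a block, of any
dimension, with the discrete $E$-modules.

\begin{thm}\label{schur}
A block of $S(2,r)$ with $p^n$ simple modules has basic algebra $E_n$.
Every Schur algebra $S(2,r)$ has a tight grading, that is, a non-negative grading
with semisimple degree zero part.
\end{thm}
\begin{proof}
The $S(2,r)$-modules are the $GL_2$-modules of degree $r$ whose weights for $G$ are at
most $r$ \cite[II.A]{Ja}. By Lemma \ref{blocks}, a block with $N$ simple modules is
therefore equivalent to the part of $\cB$ with composition factors $L(\mu)$, $\mu<N$.
For $N=p^n$ this is $E_n\ml$. In general it is the module category of a quotient of
some $E_n$ by the idempotents of the unwanted simple modules.
Grade $E_n$ and $T_n$ inductively, by adding the degrees of all tensor factors. Then
the degree zero part of $E_n$ is $F^{p^n}$. So $E_n$ is basic, and these quotients are
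tightly graded. The existence of a tight grading is a Morita invariant.
\end{proof}

\begin{remark}
The word ``continuous'' can be omitted from Theorem \ref{main}, because every finite
dimensional $E$-module $M$ is continuous. The degree zero idempotents give a
subalgebra $\prod_\mu F\iota_\mu$ of $E$, where $\iota_\mu$ belongs to
$L(\lambda_\mu)$. Choose in it an element $s$ with distinct coordinates. A nonzero
polynomial in $s$ kills $M$. Hence so does $1-\iota$, where
$\iota=\sum_{\mu<p^n}\iota_\mu$ and $n$ is large.

It remains to show that $1-\iota$ generates the kernel of $E\to E_n$. It suffices to
treat an element $z\in\iota_\mu E\iota_\nu$ of this kernel, with $\mu,\nu<p^n$.
Let $E_{\le k}$ be the quotient of $E$ which describes the highest weights at most
$\lambda_k$. Its projective cover and injective hull of $L(\lambda_k)$ are the Weyl
module and its dual, which are multiplicity free. So the kernel of
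$\iota_\mu E_{\le k}\iota_\nu\to\iota_\mu E_{\le k-1}\iota_\nu$ is spanned by a single
product through $\iota_k$. Successive approximation gives
$z=\sum_{k\ge p^n}y_ky_k'$, with $y_k\in E\iota_k$ and $y_k'\in\iota_kE$. Thus
$z=(\sum y_k)(1-\iota)(\sum y_k')$.
\end{remark}

\ssection{5. Quivers and trivial extensions.}

Theorem 1 of \cite{MT} identifies the basic algebra in Theorem \ref{schur} with three
more algebras, $A_n$, $C_n$ and $D_n$. The first two can be read off from the
definition of $E_n$, as we now show. The third is obtained by deleting vertices from
Koshita's presentation, and we have nothing to add to its comparison with $A_n$.

Take the quiver with vertices $(a_1,\dots,a_n)\in\{0,\dots,p-1\}^n$. The arrow
$f_i^\pm$ adds $\pm1$ to $a_i$ and, if $i>1$, reflects $a_{i-1}$ to $p-2-a_{i-1}$.
It exists whenever the result is a vertex. Impose each relation below wherever all its
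paths exist, with $f_j$ standing for either arrow $f_j^\pm$.
\begin{itemize}
\item[(i)] $f_i^\pm f_i^\pm=0$ and $f_i^+f_i^-=f_i^-f_i^+$, and $f_i^+f_i^-=0$ where
$a_i=p-1$.
\item[(ii)] $f_if_j=f_jf_i$ for $|i-j|>1$.
\item[(iii)] If $p\ge3$, then $f_i^\pm f_{i+1}=f_{i+1}f_i^\mp$. If $p=2$, then
$f_i^-f_i^+f_{i+1}=f_{i+1}f_i^-f_i^+$ and $f_i^+f_{i+1}f_i^-=0$.
\end{itemize}
The result is $A_n$, with the redundant coordinate $a_0$ of \cite{MT} omitted.

\begin{prop}
$A_n\cong E_n$.
\end{prop}
\begin{proof}
The algebra $c$ is presented by its arrows and quadratic relations. The bimodule $x$
is presented by the $v_a$, the relations (\ref{rel}), and $\xi v_0\eta=0$, since these
reduce any element to the first form in (\ref{sides}). For $p\ge3$ the first two
relations in (\ref{rel}) imply the others. By (\ref{rel}), the bimodule $x^2$ is
generated in degree zero. As in Lemma \ref{assoc}, the functor $Y\mapsto Y(A,T)$ turns
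these presentations into presentations of $c(A,T)$ and $x(A,T)$ over
$c^{(0)}\otimes A$. A generator or relation of degree $j$ is tensored with $T^j$.

Assume that $E_n\cong A_n$, and that $T_n$ is presented by one generator $v$, which
reflects $a_n$ and obeys (ii) and (iii) in place of $f_{n+1}$. For $n=0$ take $v=1$.
The bimodule $T_n^2$, which is $x^2(E_{n-1},T_{n-1})$ for $n\ge1$, is generated by
$v\otimes v$. So $E_{n+1}$ is obtained by adjoining $f_{n+1}^+=\xi\otimes v$ and
$f_{n+1}^-=\eta\otimes v$. They are subject to the relations (ii) and (iii) coming
from $v$, and (i) coming from $c$. Likewise $T_{n+1}$ is generated by
$\sum v_a\otimes1$. This generator commutes with $E_n$, which is (ii), and obeys the
relations of $x$, which are (iii).
\end{proof}

The operator $\mathcal C_p$ of \cite{MT1} acts on pairs $(A,T)$ with $T\cong T^*$.
It forms the trivial extension of $B=\bigoplus_i(e_i\otimes A\oplus\eta_i\otimes T)$
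by its dual, and truncates this as we truncated $Z$. The algebra of
$\mathcal C_p^n(F,F)$ is $C_n$.

\begin{prop}
$C_n\cong E_n$.
\end{prop}
\begin{proof}
Suppose $\tau$ is a linear form on $T^2$ with $\tau(t\otimes t')=\tau(t'\otimes t)$,
for which the pairings $T\times T\to F$ and $A\times T^2\to F$ are perfect. Let $\tr$
be the form on $Z$ which adds the coefficients of the loops. Then $\tr\otimes\tau$ is
a nondegenerate $\sigma$-invariant trace on $Z(A,T)$. It identifies the square zero
ideal $\bigoplus_i(\xi_i\otimes T\oplus\ell_i\otimes T^2)$ with the dual of $B$.
Hence $\mathcal C_p(A,T)\cong\OO(A,T)$.

The pair $(c,x)$ has such a form, namely $\tau_0(y\otimes y')=\tr(y\,\sigma(y'))$.
Its second pairing is perfect by Lemma \ref{dim}, since $x$ is a faithful $c$-module.
As $\tau_0$ is concentrated in degree two, $\tau_0\otimes\tau$ is such a form for
$\OO(A,T)$. It gives the self-duality inherited from the trivial extension.
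Now induct, starting from $(F,F)$.
\end{proof}

\end{document}
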